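\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\w}{\omega}
\newcommand{\rest}{\restriction}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\conc}{{}^{\frown}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Law}{Law}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{General sequences and real-valued measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solovay's model of real-valued measurability has $\sigma$-general sequences for all regular uncountable $\sigma$ below the continuum. Fuchino, Greenberg and Shelah gave a model which has none for $\sigma$ from $\aleph_2$ up to the least inaccessible. We find the exact range. Their model has none for any $\sigma\ge\aleph_2$, even in a weaker sense, while an $\aleph_1$-general sequence exists whenever the continuum is real-valued measurable. The same hypothesis also yields a Sierpi\'nski set of size continuum.
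\end{abstract}

\maketitle

\section{Introduction}

A cardinal $\kappa$ is \emph{real-valued measurable} if some atomless $\kappa$-additive probability measure is defined on all of its subsets. Solovay (\cite{Solovay}) obtained such cardinals by adding random reals over a measurable cardinal. Fremlin (\cite[P1]{Fremlin}) asked whether they all arise in this way, and Gitik and Shelah (\cite{GS2}) showed that they need not. One would therefore like to sort the properties of Solovay's model into those which real-valued measurability implies and those which it does not. For club principles this has been studied in \cite{FS} and \cite{KS}.

Fuchino, Greenberg and Shelah (\cite{FGS}) found a measure-theoretic property of the second kind. Roughly, a sequence of $\kappa$ reals is \emph{$\sigma$-general} if, far enough out, most of its subsequences of length below $\sigma$ avoid any prescribed small family of null sets. In Solovay's model such sequences exist for every regular uncountable $\sigma<\kappa$. In the extension by their forcing $\Q_\kappa$ the continuum $\kappa$ is again real-valued measurable, but there are no $\sigma$-general sequences if $\sigma\ge\aleph_2$ is at most the least inaccessible. This leaves out $\aleph_1$, and all cardinals between the least inaccessible and $\kappa$.

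We settle all of these cases. First, in $V^{\Q_\kappa}$ there is no $\sigma$-general sequence for any $\sigma\ge\aleph_2$, and this remains true if ``most subsequences'' is weakened from ``club many'' to ``cofinally many'' (Theorem \ref{thm:none}). The obstruction is a set of indices of order type $\w_1$, none of whose supersets carries a random subsequence. Second, no countable set can play this role: if the continuum is real-valued measurable, then there is an $\aleph_1$-general sequence (Theorem \ref{thm:aleph1}). So real-valued measurability of the continuum gives $\sigma$-general sequences exactly when $\sigma=\aleph_1$ (Corollary \ref{cor:exact}).

The second proof has a more classical consequence. Prikry and Solovay deduced from the Gitik--Shelah theorem \cite{GS1} that there are Sierpi\'nski sets of every uncountable size \emph{below} a real-valued measurable cardinal (see \cite[6F]{Fremlin} and \cite[\S544]{MT}). When that cardinal is the continuum, we obtain one of full size. Indeed, there is a function whose graph meets every Borel set with null vertical sections in a countable set (Theorem \ref{thm:graph}). Category behaves differently. With a Cohen measurable continuum it is consistent that there is no Lusin set of size continuum (Kumar and Shelah \cite{KS}), and also that every function is continuous on a non-meagre set (Greenberg and Shelah \cite{GrS}). Theorem \ref{thm:graph} refutes the measure analogues of both statements.

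\subsection{Notation}

We write $\R$ for $2^\w$ and $m_u$ for the product measure on $\R^u$. As in \cite{FGS}, a \emph{Borel} subset of $\R^u$ is required to depend on countably many coordinates, and a null set is a subset of a Borel null set. A Borel set is identified with its reinterpretations in larger models. If $w$ is a set of ordinals, then $\bar x\rest w$ is also viewed as a point of $\R^{\otp w}$, by way of the increasing enumeration of $w$. Products of ordinals are ordinal products. In forcing, $q\le p$ means that $q$ is stronger. Results of \cite{FGS} are numbered as in its arXiv version.

\subsection{Measure theory}

Random variables take values in standard Borel spaces, and $\Law(z)$ is the distribution of $z$. If $\B$ is the measure algebra of a probability space $(\Omega,P)$, then $\B$-names for reals correspond to random variables $z\colon\Omega\to\R$. For Borel $E$ in the ground model, the Boolean value of $z\in E$ has measure $P(z\in E)$.

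\begin{definition}
Let $b$ be countable and let $y$ take values in $\R^b$. We say that $y$ is \emph{random over} $z$ if $\Law(z,y)\ll\Law(z)\times m_b$. If these two measures are also less than $\epsilon$ apart in total variation norm, then $y$ is \emph{$\epsilon$-uniform over} $z$.
\end{definition}

Both properties persist when $z$ is replaced by a Borel function of $z$. If $y_0$ is random over $z$ and $y_1$ is random over $(z,y_0)$, then $(y_0,y_1)$ is random over $z$. Also, $y$ is random over $z$ iff $P((z,y)\in E)=0$ for every Borel $E$ whose vertical sections are all null. (Given a $\Law(z)\times m_b$-null Borel set, delete its non-null sections; they lie over a $\Law(z)$-null set.)

The following is a simple variant of one half of Kakutani's theorem \cite{Kakutani}.

\begin{lemma}\label{lem:concat}
Suppose that $y_0$ is random over $z$, and that each $y_{n+1}$ is $2^{-n}$-uniform over $(z,y_0,\dots,y_n)$. Then $\seq{y_n}_{n<\w}$ is random over $z$.
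\end{lemma}

\begin{proof}
Say $y_n$ takes values in $\R^{b_n}$, and let $\pi_n=\Law(z,y_0,\dots,y_n)\times\prod_{k>n}m_{b_k}$. Then $\pi_0\ll\Law(z)\times\prod_k m_{b_k}$, $\pi_{n+1}\ll\pi_n$, and $\|\pi_{n+1}-\pi_n\|<2^{-n}$. So the $\pi_n$ converge in norm to some $\pi\ll\pi_0$. The measures $\pi$ and $\Law(z,y_0,y_1,\dots)$ agree on sets which involve only finitely many $y_n$, and hence are equal.
\end{proof}

\section{General sequences}

We recall the definitions of \cite[\S4]{FGS}, and add a weak form. Let $\sigma\le\kappa$ be regular and uncountable.

A set is \emph{$\kappa$-null} if it is the union of fewer than $\kappa$ null sets. A \emph{$\kappa$-null sequence} of length $\sigma$ is a sequence $\bar B=\seq{B_\rho}_{\rho<\sigma}$ of $\kappa$-null sets $B_\rho\subset\R^\rho$. We abbreviate $\bar x\rest w\in B_{\otp w}$ by $\bar x\rest w\in\bar B$. A \emph{noncountable club} on $[A]^{<\sigma}$ is a cofinal family which is closed, within $[A]^{<\sigma}$, under unions of increasing chains of uncountable cofinality.

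\begin{definition}
A sequence of reals $\seq{x_\alpha}_{\alpha\in W}$ \emph{escapes} $\bar B$ if the family
\[\{w\in[W]^{<\sigma}:\bar x\rest w\notin\bar B\}\]
contains a noncountable club. It \emph{weakly escapes} $\bar B$ if this family is cofinal. A sequence $\seq{x_\alpha}_{\alpha<\kappa}$ is \emph{(weakly) $\sigma$-general} if for each $\kappa$-null sequence $\bar B$ of length $\sigma$, one of its final segments (weakly) escapes $\bar B$.
\end{definition}

A chain of uncountable cofinality with countable union is eventually constant. So for $\sigma=\aleph_1$ the two notions coincide.

\begin{fact}[{\cite[4.7, 4.8]{FGS}}]\label{fact:ground}
If $V[H]$ is an extension by a measure algebra and $A\in V$, then in $V[H]$ the family $[A]^{<\sigma}\cap V$ is a noncountable club on $[A]^{<\sigma}$.
\end{fact}

\section{In the model $V^{\Q_\kappa}$}

\begin{theorem}\label{thm:none}
Let $\kappa$ be Mahlo. In $V^{\Q_\kappa}$, for every $\bar x\in\R^\kappa$ there is a $\kappa$-null sequence $\bar B$ of length $\kappa$ such that stationarily many $\delta<\kappa$ of cofinality $\w_1$ satisfy:
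\[\bar x\rest w\in\bar B\ \text{ for every bounded $w\subset\kappa$ which contains a club subset of $\delta$.}\]
Consequently, in $V^{\Q_\kappa}$ there is no weakly $\sigma$-general sequence for any regular $\sigma$ with $\aleph_2\le\sigma\le\kappa$.
\end{theorem}

\subsection{Facts about $\Q_\kappa$}

If $\mu(B)>0$, the \emph{localization} $\mu\|B$ is $\mu$ conditioned on $B$. A \emph{pure} measure on $\R^u$ is a product $\prod_{\alpha\in u}(m_{\{\alpha\}}\|B_\alpha)$, with the $B_\alpha$ Borel. A condition in $\Q_\kappa$ is a localization $\mu$, to a Borel set, of a pure measure whose domain $u^\mu\subset\kappa$ is bounded below every inaccessible. A \emph{pure extension} of $\mu$ is a condition $\mu\times\varsigma$ with $\varsigma$ pure. Finally, $\nu\le\mu$ if $\nu$ is a localization of a pure extension of $\mu$. A sequence of successive pure extensions of length at most $\w_1$ has a limit, which purely extends all of its terms.

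\begin{fact}[{\cite[3.8, 3.11, 3.14]{FGS}}]\label{fact:Q}
Let $G\subset\Q_\kappa$ be generic.
\begin{enumerate}
\item There is a unique $\bar s\in\R^\kappa$ in $V[G]$ which lies in every ground model Borel set that has measure $1$ for some $\mu\in G$.
\item The localizations of $\mu$ form a copy of its measure algebra $\B_\mu$, and this is a complete suborder of $\{\nu:\nu\le\mu\}$.
\item If $U\subset\Q_\kappa$ is dense and open, then every condition has a pure extension $\nu$ such that $U\cap\B_\nu$ is dense in $\B_\nu$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:omega1}
Every function $g\colon\w_1^V\to V$ in $V[G]$ belongs to $V[G\cap\B_\nu]$ for some $\nu\in G$. In particular, $\w_1$ is preserved, and every club of $\w_1$ in $V[G]$ contains one from $V$.
\end{lemma}

\begin{proof}
Starting from any condition, apply Fact \ref{fact:Q}(3) $\w_1$ times, to the sets of conditions deciding the values $g(i)$, and let $\nu$ be the limit. For each $i$, a maximal antichain of $\B_\nu$ decides $g(i)$. The remaining claims follow because $\B_\nu$ is c.c.c.
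\end{proof}

\begin{lemma}\label{lem:cc}
If $\kappa$ is Mahlo, then $\Q_\kappa$ is $\kappa$-c.c.
\end{lemma}

\begin{proof}
Let $\mu_\gamma=\pi_\gamma\|B_\gamma$ for $\gamma<\kappa$, with $\pi_\gamma$ pure. For inaccessible $\gamma$, split $\pi_\gamma$ at $\gamma$ as $\pi_\gamma^-\times\pi_\gamma^+$, and let $A_\gamma=\{z:\pi^+_\gamma((B_\gamma)_z)>0\}$. The pair $(\pi_\gamma^-,A_\gamma)$ lies in $V_\gamma$, so it has a constant value $(\pi,A)$ on a stationary set. Take $\gamma<\gamma'$ in this set with $u^{\mu_\gamma}\subset\gamma'$. Since $\pi(A)>0$, Fubini's theorem shows that $B_\gamma\cap B_{\gamma'}$ is positive for $\pi\times\pi_\gamma^+\times\pi_{\gamma'}^+$. Localizing to it gives a common extension of $\mu_\gamma$ and $\mu_{\gamma'}$.
\end{proof}

\subsection{Approximating a statement by a clopen set}

The next lemma is a relative of \cite[4.11--4.13]{FGS}. The point is that $c$ involves only the old coordinates.

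\begin{lemma}\label{lem:approx}
Let $\mu\in\Q_\kappa$, let $\varphi$ be a sentence of the forcing language, and let $\epsilon>0$. There are a pure extension $\nu$ of $\mu$, a Borel $b\subset\R^{u^\nu}$ and a clopen $c\subset\R^{u^\mu}$ such that $\nu\Vdash(\varphi\leftrightarrow\bar s\in b)$ and $\nu(b\triangle c)<\epsilon$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:Q} there are a pure extension $\mu\times\varsigma$ and a Borel $b$ such that $\mu\times\varsigma\Vdash(\varphi\leftrightarrow\bar s\in b)$. Choose a clopen $c'$ with $(\mu\times\varsigma)(b\triangle c')<\epsilon$. Partition $\R^{u^\varsigma}$ according to the values of the finitely many bits from $u^\varsigma$ on which $c'$ depends. By averaging, some $\varsigma$-positive piece $C$ has $(\mu\times(\varsigma\|C))(b\triangle c')<\epsilon$. Since $C$ is a finite cylinder, $\varsigma\|C$ is pure. So $\nu=\mu\times(\varsigma\|C)$ is a pure extension of $\mu$, and $\nu\le\mu\times\varsigma$. On $\R^{u^\mu}\times C$ the set $c'$ agrees with a clopen $c\subset\R^{u^\mu}$.
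\end{proof}

\subsection{No general sequences}

\begin{proof}[Proof of Theorem \ref{thm:none}]
We first define the candidates for $\bar B$, working in $V[G]$. For each $\gamma<\kappa$ of cofinality $\w_1$, fix a continuous, increasing, cofinal $f_\gamma\colon\w_1\to\gamma$. For $\theta<\kappa$, let $R_\theta$ be the set of $t\in 2^\w$ for which there is a sequence $\seq{c_n}\in V$ of clopen subsets of $\R^\theta$ such that $t(n)=0$ iff $\bar s\rest\theta\in c_n$. For $\rho<\kappa$, let $B^\theta_\rho$ be the union of the null sets
\[\{\bar y\in\R^\rho: y_{f_\gamma(i_n)}(0)=t(n)\text{ for all but finitely many }n\}.\]
Here $t$ ranges over $R_\theta$, $\gamma\le\rho$ has cofinality $\w_1$, and $\seq{i_n}\in V$ is an injective sequence of countable ordinals. Since $\kappa$ is inaccessible in $V$ and remains a cardinal, $\bar B^\theta=\seq{B^\theta_\rho}_{\rho<\kappa}$ is a $\kappa$-null sequence.

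Call $\delta$ \emph{$\theta$-bad} if it has cofinality $\w_1$, and $\bar x\rest w\in\bar B^\theta$ for all bounded $w\subset\kappa$ containing a club subset of $\delta$. By Fodor's lemma it is enough to show that stationarily many $\delta$ are $\theta$-bad for some $\theta<\delta$. By Lemma \ref{lem:cc} we need only meet ground model clubs. So return to $V$, and fix a club $D\subset\kappa$, a name $\bar x$ and a condition $\mu_0$.

Partition $\w_1$ into stationary sets $S_n$ ($n<\w$). We build a continuous sequence $\seq{\mu_i}_{i\le\w_1}$ of pure extensions and a continuous increasing sequence $\seq{\gamma_i}_{i\le\w_1}$ in $D$, with $u^{\mu_i}\subset\gamma_i$. At step $i\in S_n$, Lemma \ref{lem:approx} gives $\mu_{i+1}$, a Borel $b_i$ and a clopen $c_i\subset\R^{u^{\mu_i}}$ such that
\[\mu_{i+1}\Vdash\big(x_{\gamma_i}(0)=0\leftrightarrow\bar s\in b_i\big)\qquad\text{and}\qquad\mu_{i+1}(b_i\triangle c_i)<2^{-n}.\]
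We then pick $\gamma_{i+1}\in D$ large enough. Let $\mu=\mu_{\w_1}$ and $\delta=\gamma_{\w_1}$.

Each $c_i$ depends on finitely many coordinates below $\gamma_i$. So for limit $i$ these lie below some $\gamma_{i'}$ with $i'<i$. Pressing down on each $S_n$, we get stationary sets $T_n\subset S_n$ and a single $\theta<\delta$ such that $c_i$ depends only on coordinates below $\theta$ whenever $i\in\bigcup_nT_n$. We claim that $\mu$ forces $\delta$ to be $\theta$-bad.

Let $\mu\in G$, and let $w\in V[G]$ be a bounded subset of $\kappa$ containing a club subset of $\delta$. Put $\gamma=\otp(w\cap\delta)$. The map $i\mapsto\otp(w\cap\gamma_i)$ is continuous, nondecreasing and cofinal in $\gamma$, so it agrees with $f_\gamma$ on a club. By Lemma \ref{lem:omega1} there is a club $E\subset\w_1$ in $V$ such that for all $i\in E$, the ordinal $\gamma_i$ belongs to $w$ and occupies position $f_\gamma(i)$ in it.

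In $V$, choose $i_n\in T_n\cap E$ for each $n$. By the Borel--Cantelli lemma, $\limsup_n(b_{i_n}\triangle c_{i_n})$ is $\mu$-null, so it does not contain $\bar s$. Thus for all but finitely many $n$,
\[x_{\gamma_{i_n}}(0)=0\iff\bar s\rest\theta\in c_{i_n}.\]
So $\gamma$, $\seq{i_n}$ and $\seq{c_{i_n}}$ witness that $\bar x\rest w\in B^\theta_{\otp w}$. This proves the claim, and with it the first assertion.

For the second, take $\bar B$ as in the first and restrict it to length $\sigma$. Given a final segment $W$ of $\kappa$, choose a suitable $\delta>\min W$, and a club $A\subset W$ of $\delta$ of order type $\w_1$. Then $A\in[W]^{<\sigma}$, and $\bar x\rest w\in\bar B$ whenever $A\subset w\in[W]^{<\sigma}$.
\end{proof}

\section{Consequences of real-valued measurability}

Throughout this section, $\kappa=2^{\aleph_0}$ is real-valued measurable.

\begin{theorem}\label{thm:aleph1}
There is an $\aleph_1$-general sequence of length $\kappa$.
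\end{theorem}

\begin{theorem}\label{thm:graph}
There is a function $f\colon\R\to\R$ whose graph has countable intersection with every Borel subset of $\R\times\R$ with null vertical sections. In particular, the range of $f$ is a Sierpi\'nski set of size $2^{\aleph_0}$, and $f$ is Borel on no uncountable set.
\end{theorem}

\subsection{The generic ultrapower}

We use the following standard results; see \cite{Fremlin} or \cite[Chapter 54]{MT}.

\begin{fact}\label{fact:rvm}\
\begin{enumerate}
\item $\kappa$ is weakly inaccessible, and $2^{<\kappa}=\kappa$ (Ulam; Prikry \cite{Prikry}).
\item There is a measure algebra $\B$ such that if $H\subset\B$ is generic, then in $V[H]$ there is an elementary $j\colon V\to M$ with critical point $\kappa$, where $M$ is transitive and closed under $\kappa$-sequences from $V[H]$ (Solovay).
\item $\R^{\w_1}$ is not the union of fewer than $\kappa$ null sets (\cite[\S544]{MT}).
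\end{enumerate}
\end{fact}

Restricting $\B$ to a condition, we assume that $j(\kappa)$ is forced to equal a fixed ordinal $\lambda$. Let $\B$ be the measure algebra of $(\Omega,P)$. The map $j$ fixes every element of $H(\kappa)$. So for $\rho<\kappa$ it sends a Borel subset of $\R^\rho$ to its reinterpretation.

\begin{lemma}\label{lem:meet}
Let $\sigma$ be regular, $\aleph_2\le\sigma<\kappa$, and let $\alpha$ be an ordinal. If $\CC\in M$ is a noncountable club on $[\alpha]^{<\sigma}$ in the sense of $M$, then $\CC\cap V$ is cofinal in $[\alpha]^{<\sigma}$.
\end{lemma}

\begin{proof}
By the closure of $M$, the family $\CC$ is a noncountable club in $V[H]$. So is $[\alpha]^{<\sigma}\cap V$, by Fact \ref{fact:ground}. Build an increasing $\w_1$-chain above a given set, alternating between the two families. Its union lies in both.
\end{proof}

\begin{lemma}\label{lem:small}
For each $\delta<\kappa$ there is a noncountable club $\CC_\delta$ on $[\delta]^{<\aleph_2}$ of size less than $\kappa$.
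\end{lemma}

\begin{proof}
The family $[\delta]^{<\aleph_2}\cap V$ has size at most $\kappa$. Hence it belongs to $M$, where it is a noncountable club of size less than $j(\kappa)$. Since $j(\delta)=\delta$, elementarity gives the result.
\end{proof}

\subsection{A sequence which is random block by block}

Let $I_\xi=[\w_1\xi,\w_1(\xi+1))$; we call these intervals \emph{blocks}. Let $\seq{r_\alpha}_{\alpha<\kappa}$ list every real unboundedly often. Let $\seq{(\tau_\zeta,E_\zeta)}_{\zeta<\kappa}$ list all pairs $(\tau,E)$ such that $\tau<\w_2$ and $E\subset(\R^\tau\times\R^\tau)\times\R^{\w_1}$ is Borel with null vertical sections.

We define $\bar x\in\R^\kappa$ by recursion on blocks. Choose $\bar x\rest I_\xi$ so that
\begin{equation}\label{eq:rec}
\big((\bar r\rest w,\bar x\rest w),\ \bar x\rest I_\xi\big)\notin E_\zeta\quad\text{for all $\zeta<\xi$ and all $w\in\CC_{\w_1\xi}$ of order type $\tau_\zeta$.}
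\end{equation}
Fewer than $\kappa$ null sets have to be avoided, so Fact \ref{fact:rvm}(3) allows this.

Write $j(\bar r)=\seq{t_\alpha}_{\alpha<\lambda}$ and $j(\bar x)=\seq{y_\alpha}_{\alpha<\lambda}$. In $V$ we treat the names $t_\alpha$ and $y_\alpha$ as random variables on $\Omega$. Note that $[\kappa,\lambda)$ is the union of the blocks $I_\xi$ with $\kappa\le\xi<\lambda$.

The idea of using a covering property to make reals of $M$ random over $V$ comes from Gitik and Shelah \cite[Theorem 1.1]{GS2}.

\begin{lemma}\label{lem:random}
Let $\kappa\le\xi<\lambda$, and let $a\subset\w_1\xi$ and $b\subset I_\xi$ be countable sets in $V$. Then $\bar y\rest b$ is random over $(\bar t\rest a,\bar y\rest a)$.
\end{lemma}

\begin{proof}
Let $E\subset(\R^a\times\R^a)\times\R^b$ be a Borel set in $V$ with null vertical sections, and let $H$ be generic. By Lemma \ref{lem:meet} there is a $w\supset a$ which belongs both to $V$ and to the term of index $\w_1\xi$ in $j(\seq{\CC_\delta}_{\delta<\kappa})$. Pull $E$ back to $(\R^{\otp w}\times\R^{\otp w})\times\R^{\w_1}$ along the coordinate projections. Since $a$, $b$ and $w$ are in $V$, the result is $E_\zeta$ for some $\zeta<\kappa\le\xi$. Now \eqref{eq:rec}, transferred to $M$, gives $((\bar t\rest a,\bar y\rest a),\bar y\rest b)\notin E$. As $H$ was arbitrary, the event corresponding to $E$ has probability $0$.
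\end{proof}

\subsection{Sierpi\'nski sets}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $\alpha^*=\w_1(\alpha+1)$. We show that in $V[H]$, every Borel subset of $\R\times\R$ with null vertical sections contains $(t_\alpha,y_{\alpha^*})$ for only countably many $\alpha\in[\kappa,\lambda)$.

Fix a name for such a set. By the c.c.c.\ its Borel rank is bounded. Using a universal set, we may therefore write it as $E_z$, where $z$ is a name for a real and $E\subset\R^3$ is a Borel set in $V$. Deleting the non-null sections $E_{(p,t)}$ does not change $E_z$, so we assume that there are none. It suffices to show that
\[T=\{\alpha\in[\kappa,\lambda):P((z,t_\alpha,y_{\alpha^*})\in E)>0\}\]
is countable.

Otherwise, let $T_0$ consist of the first $\w_1$ elements of $T$. Let $\mathcal A$ be the $\sigma$-algebra generated by $t_\alpha$ and $y_{\alpha^*}$ for $\alpha\in T_0$. For each of the countably many clopen $U\subset\R$, the function $P(z\in U\mid\mathcal A)$ depends on countably many of these generators. So there is a countable initial segment $a$ of $T_0$ such that the conditional law of $z$ given $\mathcal A$ has the form $k(v,\cdot)$, where $k$ is a Borel kernel and $v=\seq{t_\beta,y_{\beta^*}}_{\beta\in a}$.

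Take $\alpha\in T_0-a$, and let
\[h(v,t,y)=\int 1_E(p,t,y)\,k(v,dp).\]
Then $P((z,t_\alpha,y_{\alpha^*})\in E)$ is the expectation of $h(v,t_\alpha,y_{\alpha^*})$. By Fubini's theorem, for each value of $(v,t)$ we have $h(v,t,y)=0$ for almost all $y$. By Lemma \ref{lem:random}, applied to the block $I_{\alpha+1}$, the variable $y_{\alpha^*}$ is random over $(v,t_\alpha)$. So the expectation is $0$, contradicting $\alpha\in T$.

The statement just proved holds in $M$ as well. By elementarity there is $\theta<\kappa$ such that in $V$, every Borel set with null vertical sections contains $(r_\alpha,x_{\alpha^*})$ for only countably many $\alpha\in[\theta,\kappa)$. For each real $r$, choose $\alpha\ge\theta$ with $r_\alpha=r$ and let $f(r)=x_{\alpha^*}$. This $f$ is as required.

Considering the sets $\R\times N$ with $N$ null, we see that $f$ is countable-to-one and that its range is a Sierpi\'nski set. Finally, a Borel function on a subset of $\R$ extends to a Borel function on $\R$, whose graph has null vertical sections.
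\end{proof}

\subsection{Hiding a countable set}

Lemma \ref{lem:random} does not make every countable subsequence of $\bar y$ random, because small biases in infinitely many blocks can accumulate. We shall dilute each bias by placing the offending piece at a random position among many unbiased ones. The latter come from the tails of blocks.

\begin{lemma}\label{lem:fresh}
Let $\kappa\le\xi<\lambda$ and let $z$ be a random variable. There is $\beta\in I_\xi$ such that for every countable $b\subset I_\xi-\beta$, the variable $\bar y\rest b$ has law $m_b$ and is independent of $z$.
\end{lemma}

\begin{proof}
Let $U$ range over a countable algebra generating the Borel sets of the space in which $z$ takes values. By Lemma \ref{lem:random}, the measure $Y\mapsto P(z\in U,\ \bar y\rest I_\xi\in Y)$ on Borel subsets of $\R^{I_\xi}$ is absolutely continuous with respect to $m_{I_\xi}$. Its density $g_U$ depends on countably many coordinates. Let $\beta\in I_\xi$ lie above all of these, for all $U$. If $Y$ depends only on coordinates from $\beta$ on, then
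\[P(z\in U,\ \bar y\rest I_\xi\in Y)=\int_Yg_U\,dm_{I_\xi}=m_{I_\xi}(Y)\,P(z\in U).\qedhere\]
\end{proof}

\begin{definition}
A \emph{selection} of length $\tau<\w_1$, with countable \emph{support} $d\subset[\kappa,\lambda)$, is a random variable $e=F(\bar y\rest d)$, where $F$ is a Borel map from $\R^d$ to the strictly increasing functions $\tau\to d$. It \emph{covers} a set if that set is contained in the range of every value of $F$. We let $\bar y_e=\seq{y_{e(i)}}_{i<\tau}$.
\end{definition}

Observe that $\bar y_e$ is a Borel function of $\bar y\rest d$. We regard a countable set as a constant selection which is its own support. Countably many selections, each with support above the supports of the earlier ones, can be concatenated to form a selection.

\begin{lemma}\label{lem:hide}
Let $X\subset[\kappa,\lambda)$ be countable, and for $\zeta\in X$ let $A_\zeta\subset I_\zeta$ be countable and nonempty. Let $\xi<\eta$ be in $X$, let $a\subset\w_1(\xi+1)$ be countable, and let $\epsilon>0$. Then there is a selection $e$ such that:
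\begin{enumerate}
\item the support of $e$ lies above $a$ and within $[\w_1\xi,\w_1(\eta+1))$;
\item $e$ covers $A_\zeta$ for all $\zeta\in X\cap(\xi,\eta]$;
\item $\bar y_e$ is $\epsilon$-uniform over $\bar y\rest a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\eta$, for all $\xi$, $a$ and $\epsilon$ at once. Put $z=\bar y\rest a$.

We first find a selection $e'$ satisfying (2), with support $d\subset[\w_1(\xi+1),\w_1(\eta+1))$, such that $\bar y_{e'}$ is random over $z$. If $X\cap(\xi,\eta)$ is empty, take $e'=A_\eta$ and use Lemma \ref{lem:random}. Otherwise, let $\eta_0<\eta_1<\cdots$ be a finite or infinite cofinal sequence in $X\cap(\xi,\eta)$, starting with its least element. Let $e_0=A_{\eta_0}$. Given $e_0,\dots,e_n$, let $a_n\subset\w_1(\eta_n+1)$ be the union of their supports and $a$. Obtain $e_{n+1}$ from the induction hypothesis for $\eta_n<\eta_{n+1}$, $a_n$ and $2^{-n}$. Let
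\[e'=e_0\conc e_1\conc\cdots\conc A_\eta.\]
The variable $\bar y_{e_0}$ is random over $z$ by Lemma \ref{lem:random}. Each $\bar y_{e_{n+1}}$ is $2^{-n}$-uniform over $(z,\bar y_{e_0},\dots,\bar y_{e_n})$, since this tuple is a Borel function of $\bar y\rest a_n$. So $\seq{\bar y_{e_n}}_n$ is random over $z$; in the infinite case this is Lemma \ref{lem:concat}. By Lemma \ref{lem:random} again, $\bar y\rest A_\eta$ is random over $(z,\seq{\bar y_{e_n}}_n)$. Thus $\bar y_{e'}$ is random over $z$.

Next we dilute $e'$. Let $\tau$ be its length, and let $g$ be the density of $\Law(z,\bar y_{e'})$ with respect to $\Law(z)\times m_\tau$. Then $g(z,\cdot)$ has integral $1$ for almost every $z$. For $0<L<\w$ let
\[g_L(z,p_0,\dots,p_{L-1})=\frac1L\sum_{k<L}g(z,p_k).\]
By the law of large numbers in $L^1$, applied for each $z$, and by dominated convergence, $g_L\to1$ in the $L^1$-norm of $\Law(z)\times m_\tau^L$. Fix $L$, a power of $2$, with $\|g_L-1\|_1<\epsilon$.

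By Lemma \ref{lem:fresh}, we can choose in $I_\xi$, above $a$, a point $\beta$ and successive sets $J_0<\dots<J_{L-1}$ of order type $\tau$ above $\beta$, such that the restriction of $\bar y$ to all these coordinates has the product law and is independent of $\bar y\rest(a\cup d)$. Then we can choose in $I_\eta$, above $d$, successive sets $J'_0<\dots<J'_{L-1}$ of order type $\tau$, on which $\bar y$ has the product law and is independent of all the coordinates mentioned so far. Let $K<L$ be the number given by the first $\log_2L$ bits of $y_\beta$, and let
\[e=J_0\conc\cdots\conc J_{K-1}\conc e'\conc J'_{K+1}\conc\cdots\conc J'_{L-1}.\]
This is a selection of length $\tau\cdot L$, whose support consists of $d$, $\beta$ and all the $J_k$ and $J'_k$. It satisfies (1) and (2). Conditioned on $K=k$, the law of $(z,\bar y_e)$ has density $g(z,p_k)$ with respect to $\Law(z)\times m_\tau^L$. Since $K$ is uniformly distributed, the unconditioned density is $g_L$. This gives (3).
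\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aleph1}]
We claim that in $V[H]$, every countable $A\subset[\kappa,\lambda)$ is contained in a countable $w\subset[\kappa,\lambda)$ such that $\bar y\rest w$ avoids all null sets coded in $V$.

By the c.c.c.\ we may assume that $A\in V$. Let $X$ be the set of $\zeta$ for which $A_\zeta=A\cap I_\zeta$ is nonempty. Since $\lambda$ has uncountable cofinality, we may enlarge $A$ so that $X$ has a greatest element $\eta$, different from its least element $\xi$. Apply Lemma \ref{lem:hide} with $a=A_\xi$ and $\epsilon=1$ to get $e$, and let $e^*=A_\xi\conc e$. This selection covers $A$. The law of $\bar y\rest A_\xi$ is absolutely continuous by Lemma \ref{lem:random}, and $\bar y_e$ is random over it. Hence the law of $\bar y_{e^*}$ is absolutely continuous with respect to the product measure. In $V[H]$ the name $e^*$ evaluates to an increasing function, and its range $w$ is as claimed.

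Now let $\bar B\in V$ be a $\kappa$-null sequence of length $\w_1$. Enlarging its terms, we assume that each $B_\rho$ is a union of fewer than $\kappa$ Borel null sets. Then $j(\bar B)_\rho$ is the union of their reinterpretations. All countable sets of ordinals of $V[H]$ are in $M$, so the claim shows that in $M$ the final segment $j(\bar x)\rest[\kappa,j(\kappa))$ escapes $j(\bar B)$. By elementarity, some final segment of $\bar x$ escapes $\bar B$.
\end{proof}

\section{The exact range}

\begin{corollary}\label{cor:exact}
Every measurable cardinal $\kappa$ is, in some forcing extension, a real-valued measurable continuum for which the following are equivalent, for regular uncountable $\sigma\le\kappa$:
\begin{enumerate}
\item there is a $\sigma$-general sequence;
\item there is a weakly $\sigma$-general sequence;
\item $\sigma=\aleph_1$.
\end{enumerate}
If $2^\kappa=\kappa^+$, then $V^{\Q_\kappa}$ is such an extension.
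\end{corollary}

\begin{proof}
If $2^\kappa>\kappa^+$, first add a Cohen subset of $\kappa^+$. This keeps $\kappa$ measurable and collapses $2^\kappa$ to $\kappa^+$. For measurable $\kappa$ with $2^\kappa=\kappa^+$, \cite[Theorem 3.18]{FGS} shows that in $V^{\Q_\kappa}$ the cardinal $\kappa$, which is the continuum there, is real-valued measurable. Now apply Theorems \ref{thm:none} and \ref{thm:aleph1}.
\end{proof}

In Theorem \ref{thm:none} the sequence $\bar B$ depends on $\bar x$. For escape in the original sense, \cite[Theorem 4.15]{FGS} gives in $V^{\Q_\kappa}$ a single $\kappa$-null sequence of length $\sigma$ which no $\bar x\in\R^\kappa$ escapes, provided that $\sigma\ge\aleph_2$ is regular and at most the least inaccessible. This upper bound can be removed too.

\begin{theorem}
Let $\kappa$ be measurable with $2^\kappa=\kappa^+$, and let $G\subset\Q_\kappa$ be generic. In $V[G]$, for every regular $\sigma$ with $\aleph_2\le\sigma<\kappa$ there is a $\kappa$-null sequence of length $\sigma$ which no $\bar x\in\R^\kappa$ escapes.
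\end{theorem}

\begin{proof}
The forcing preserves $\aleph_1$ and $\aleph_2$ (\cite[Lemma 4.9]{FGS}). Let $\FF=[\kappa]^{<\aleph_2}\cap V$ and $\mathcal K=[\w_2]^{<\aleph_2}\cap V$. By Lemma \ref{lem:omega1} and Fact \ref{fact:ground}, $\FF$ is a noncountable club in $V[G]$. So the case $\sigma=\aleph_2$ of the quoted theorem gives a $\kappa$-null sequence $\bar B$ such that every $\bar x\in\R^\kappa$ has $\bar x\rest w\in\bar B$ for some $w\in\FF$.

Let $j\colon V[G]\to M$ be as in Fact \ref{fact:rvm}. We note that $j(\FF)\subset V[G]$. Indeed, given $w\in j(\FF)$, Lemma \ref{lem:meet} yields $w'\supset w$ in $j(\FF)\cap V[G]$. The image of $w$ under the transitive collapse of $w'$ belongs to $j(\mathcal K)=\mathcal K$, and so $w\in V[G]$.

For $\rho<\sigma$, let $B'_\rho$ be the union in $M$ of all null Borel subsets of $\R^\rho$ coded in $V[G]$. There are $\kappa$ codes, so $\bar B'$ belongs to $M$ and is $j(\kappa)$-null there. In $M$, let $\bar y\in\R^{j(\kappa)}$ and let $\CC$ be a noncountable club on $[j(\kappa)]^{<\sigma}$. For some $w\in j(\FF)$ we have $\bar y\rest w\in j(\bar B)$, so $\bar y\rest w$ lies in a null set coded in $V[G]$. By Lemma \ref{lem:meet}, pick $w''\supset w$ in $\CC\cap V[G]$. As $w$ and $w''$ are both in $V[G]$, we get $\bar y\rest w''\in\bar B'$. Thus no sequence escapes $\bar B'$ in $M$, and elementarity completes the proof.
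\end{proof}

The proofs of Theorems \ref{thm:aleph1} and \ref{thm:graph} list all Borel codes in length $\kappa$, and so they need $\kappa=2^{\aleph_0}$. We do not know whether a real-valued measurable $\kappa<2^{\aleph_0}$ must carry an $\aleph_1$-general sequence, or whether there must then be a Sierpi\'nski set of size $\kappa$.

\end{document}
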